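\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Geometrothermodynamics of short-range ferromagnets in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the geometrothermodynamics of the nearest-neighbor Ising ferromagnet in any dimension $d\geq 2$, without using the mean-field approximation. First, we obtain rigorous estimates for the derivatives of the fundamental equation, and then we apply them to the Legendre invariant metrics $g^I$ and $g^{II}$. We prove that both curvature scalars are analytic away from the phase boundary and unbounded at the Curie point. In terms of the distance $\tau$ to this point, taken at zero field from the paramagnetic side, they diverge as $1/[\tau^2\ln(1/\tau)]$ for $d=2$ and as $1/\tau^2$ for $d\geq5$, with amplitudes that we determine. The larger of the two in modulus behaves as $1/\tau^{2}$ up to logarithms for $d=4$, and grows at least as $\tau^{-1/2}$ for $d=3$. In addition, we show that the singularity recently reported for non-interacting spins is not a phase transition.
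\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

A ferromagnet loses its spontaneous magnetization when it is heated to the Curie temperature. This transition is produced by short-range forces between spins, whose fluctuations become correlated over arbitrarily long distances. The Ising model is the standard description of this phenomenon in uniaxial materials. Its fundamental equation in a magnetic field is known only in one dimension, where no transition occurs. The mean-field approximation does yield a transition, but it neglects the fluctuations that dominate in two and three dimensions.

On the other hand, equilibrium states can be studied by means of differential geometry. Weinhold and Ruppeiner used Hessian metrics for this purpose \cite{Weinhold,Ruppeiner}, and Quevedo formulated geometrothermodynamics (GTD), in which the metrics are required to be Legendre invariant \cite{Quevedo}. A basic conjecture of GTD is that the curvature singularities of the equilibrium space are the phase transitions of the system. It is usually tested on explicit fundamental equations, such as those of the Ising chain \cite{QNLB} and, recently, of real fluids \cite{Fluids}.

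The work closest to the present one is that of Quevedo, Quevedo, and S\'anchez \cite{QQS}. They computed the GTD curvatures of two ideal paramagnets and of the mean-field ferromagnet. They found singularities below the Curie temperature in the mean-field case and reported a new second-order transition for non-interacting spins. For the Hessian metric, the curvature has been computed in models that are solvable in a field, including the chain and the mean-field model \cite{JM}, the Bethe lattice \cite{Dolan}, planar random graphs \cite{JJM}, and the spherical model \cite{JJK}. For other models, the law $R\sim\tau^{\alpha-2}$, where $\alpha\geq0$ is the exponent of the heat capacity, is derived from the scaling hypothesis \cite{Ruppeiner,JJM,JJK}. Hessian metrics on spaces of coupling constants have also been examined for lattice Ising models \cite{EGJ,Zhuravlev}. We are not aware of a proof that any of these curvatures, as a function of temperature and field, diverges at the Curie point of a hypercubic lattice.

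In this work, we give such a proof for every dimension $d\geq2$. Let $R^I$ and $R^{II}$ be the curvature scalars of the GTD metrics $g^I$ and $g^{II}$ built from the Massieu potential, and let ${\cal R}=\max(|R^I|,|R^{II}|)$. We will see that both scalars are analytic at every state outside the phase boundary. Moreover, let $\beta_c$ be the inverse Curie temperature. At zero field and for $\tau=\beta_c-\beta\to0^+$, we will obtain
\be
\begin{array}{ll}
d=2: & \displaystyle R^I\sim-R^{II}\sim\frac{49\pi}{256\sqrt2\,\beta_c\,\tau^2\ln(1/\tau)}\,,\\[3mm]
d=3: & {\cal R}\geq c\,\tau^{-1/2}\,,\\[1mm]
d=4: & c\,\tau^{-2}|\ln\tau|^{-3}\leq{\cal R}\leq c'\,\tau^{-2}|\ln\tau|^{3}\,,\\[1mm]
d\geq5: & \displaystyle R^I\sim-R^{II}\sim\frac{1}{2\beta_c w_cC_c\,\tau^2}\,.
\end{array}
\label{main}
\ee
Here, $-w_c$ and $\beta_c^2C_c$ are the limits of the energy and the heat capacity per site, $c$ and $c'$ are positive constants, and $\sim$ means that the ratio tends to one. For $d=3,4$, we also prove that $\limsup R^I=+\infty$ and $\liminf R^{II}=-\infty$. No scaling hypothesis is used.

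The main obstacle is that each scalar contains the derivative of the heat capacity, for which we have no adequate bound in three dimensions. We overcome it by showing that this derivative cancels in a combination of $R^I$ and $R^{II}$. The remaining terms can be controlled with correlation inequalities.

The plan of the paper is the following. Section \ref{sec:model} contains the required results of statistical physics, and Sec.~\ref{sec:gtd} summarizes the formalism of GTD. The curvatures are analyzed in Sec.~\ref{sec:gtdmag}, where we also revisit the transition reported in \cite{QQS}. We discuss the results in Sec.~\ref{sec:con}.

\section{Thermodynamics of short-range ferromagnets}
\label{sec:model}

In this section, we estimate the derivatives of the fundamental equation that enter the curvature. From now on, $c$ and $c'$ denote positive constants that are independent of $\tau$ and can change from one formula to the next. All the estimates near the Curie point refer to sufficiently small $\tau>0$.

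\subsection{Fundamental equation}
\label{sec:feq}

Consider spins $\sigma_x=\pm1$ on the lattice $\mathbb{Z}^d$, $d\geq2$, and set the coupling constant $J$, the magnetic moment, and $k_B$ equal to one. With $\beta=1/T$ and $h=H/T$, the Massieu potential per site is
\be
\psi(\beta,h)=\lim_{N\to\infty}\frac1N\ln\sum_\sigma\exp\Big(\beta\sum_{\ell}\sigma_\ell+h\sum_x\sigma_x\Big),
\label{feq}
\ee
where $\ell=\{x,y\}$ runs over the bonds and $\sigma_\ell=\sigma_x\sigma_y$. This function is convex, and it is even in $h$. Extending the theorem of Lee and Yang \cite{LY}, Ott \cite{Ott} proved that $\psi$ is jointly analytic in the region
\be
\Omega=\{(\beta,h):\ \beta>0,\ h\neq0\}\cup\{(\beta,0):\ 0<\beta<\beta_c\}\,.
\ee
The complement of $\Omega$ is the phase boundary. It consists of the line $h=0$, $\beta>\beta_c$, across which the magnetization $\psi_{,h}$ jumps, and of the Curie point $(\beta_c,0)$. From the Griffiths inequalities \cite{Griffiths} and from convexity, respectively, we have
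\be
d\tanh\beta\leq\psi_{,\beta}\leq d\,,\qquad h\,\psi_{,h}\geq0\,.
\label{first}
\ee

Let us show that the Hessian of $\psi$ is positive definite. Take a torus with even side. The second derivative of the finite-volume potential along a vector $(a,b)$ is the variance of $a\sum\sigma_\ell+b\sum\sigma_x$ divided by $N$. If the spins of the odd sublattice are fixed, those of the even sublattice are independent. Since a variance is at least the mean of the conditional variance, the second derivative is at least
\be
\frac1N\sum_{x\ {\rm even}}\left\langle\frac{(aS_x+b)^2}{\cosh^2(\beta S_x+h)}\right\rangle\geq\frac{a^2+b^2}{(1+e^{2K})^{2d}\cosh^2K}\,,\qquad K=2d\beta+|h|\,.
\label{convex}
\ee
Here, $S_x$ is the sum of the neighbors of $x$, and we have kept only the events $S_x=\pm2d$, each of which has probability at least $(1+e^{2K})^{-2d}$. Uniform convexity is preserved by pointwise limits. Therefore, the Hessian of $\psi$ is bounded below by a positive constant on every bounded subset of $\Omega$.

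On the paramagnetic axis $h=0$, $\beta<\beta_c$, we use a prime for $d/d\beta$ and define
\be
w=\psi_{,\beta}\,,\quad C=\psi_{,\beta\beta}=w'\,,\quad\chi=\psi_{,hh}\,,\quad u=\ln\chi\,,\quad v=\ln C\,.
\ee
The energy, the heat capacity, and the susceptibility per site are $-w$, $\beta^2C$, and $\beta\chi$, respectively. According to Eqs.~(\ref{first}) and (\ref{convex}), near the Curie point we have $C\geq c$, and $w$ increases to a finite limit $w_c>0$.

\subsection{The two-dimensional model}
\label{sec:2d}

For the square lattice, $\sinh2\beta_c=1$, and Onsager's solution \cite{Onsager} gives
\be
w=\coth2\beta\left[1+\frac2\pi\,k'\,{\bf K}\big(\sqrt{1-k'^2}\big)\right],\qquad k'=2\tanh^22\beta-1\,,
\ee
where ${\bf K}$ is the complete elliptic integral of the first kind. It is of the form $P\ln(1/|k'|)+Q$, with $P$ and $Q$ analytic at $k'=0$ and $P(0)=1$. As $k'=-2\sqrt2\,\tau+O(\tau^2)$, we get $w=w_0(\tau)+\tau w_1(\tau)\ln\tau$, where $w_0$ and $w_1$ are analytic, $w_0(0)=\sqrt2$, and $w_1(0)=8/\pi$. Consequently,
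\be
w_c=\sqrt2\,,\qquad C\sim\frac8\pi\ln\frac1\tau\,,\qquad v'=O\left(\frac1{\tau\ln(1/\tau)}\right).
\label{C2}
\ee

The susceptibility was computed by Wu, McCoy, Tracy, and Barouch \cite{WMTB}, who found that $\chi\sim A\tau^{-7/4}$ with a constant $A>0$. We need to justify the differentiation of this formula. To this end, we use their exact expansion in the form given by Nickel \cite{Nickel,ONGP}. With $s=\sinh2\beta<1$, it reads
\be
\chi=\frac{(1-s^4)^{1/4}}{s}\,\tilde\chi\,,\qquad\tilde\chi=\sum_{n\ {\rm odd}}\frac1{n!}\int_{[0,2\pi]^{n-1}}\frac{d\phi_1\cdots d\phi_{n-1}}{(2\pi)^{n-1}}\,f_n\,,
\label{nickel}
\ee
\be
f_n=\frac{1+x_1\cdots x_n}{1-x_1\cdots x_n}\,\prod_j\frac1{\sinh\gamma_j}\,\prod_{i<j}\frac{4x_ix_j\sin^2[(\phi_i-\phi_j)/2]}{(1-x_ix_j)^2}\,,
\ee
where $\sum_j\phi_j=0$, $x_j=e^{-\gamma_j}$, $\gamma_j>0$, and
\be
\cosh\gamma_j=2+\mu-\cos\phi_j\,,\qquad\mu=s+s^{-1}-2>0\,.
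\ee

Each $\gamma_j$ is a concave function of $\mu$, so that $x_j$ is log-convex. The factor $1/\sinh\gamma_j=[(\cosh\gamma_j-1)(\cosh\gamma_j+1)]^{-1/2}$ is log-convex as well. The remaining factors of $f_n$ are power series in the $x_j$ with non-negative coefficients. Sums and products preserve log-convexity. It follows that every $f_n$, and hence $\tilde\chi$, is convex in $\mu$. Thus, for $0<\epsilon<1$,
\be
\frac{\tilde\chi(\mu)-\tilde\chi(\mu-\epsilon\mu)}{\epsilon\mu}\leq\frac{d\tilde\chi}{d\mu}\leq\frac{\tilde\chi(\mu+\epsilon\mu)-\tilde\chi(\mu)}{\epsilon\mu}\,.
\ee
Since $\mu\sim8\tau^2$, the asymptotic law for $\chi$ implies $\tilde\chi\sim\tilde A/\mu$ with $\tilde A>0$. Taking first $\mu\to0$ and then $\epsilon\to0$, we obtain $d\ln\tilde\chi/d\ln\mu\to-1$. Finally, $(\ln\mu)'\sim-2/\tau$, and the prefactor in Eq.~(\ref{nickel}) contributes $-1/(4\tau)$ to $u'$ at leading order. We conclude that
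\be
u'\sim\frac7{4\tau}\qquad(d=2)\,.
\label{u2}
\ee

\subsection{The model in three or more dimensions}
\label{sec:3d}

In this case, we express the response functions in terms of correlations at $h=0$. Let $G(x)=\av{\sigma_0\sigma_x}$, and let $U_4$ and $U_6$ be the cumulants (Ursell functions) of four and six spins. For $\beta<\beta_c$, the function $G$ is summable \cite{ABF}, and the fluctuation relations \cite{FFS} read
\be
\chi=\sum_xG(x)\,,\qquad C=d\sum_\ell\av{\sigma_{\ell_0};\sigma_\ell}\,,
\ee
where $\ell_0$ is a fixed bond and the semicolon denotes a covariance. We also introduce the bubble and triangle diagrams,
\be
B=\sum_xG(x)^2\geq1\,,\qquad\Delta=\sum_{x,y}G(x)G(x-y)G(y)\leq\chi B\,.
\ee
We will use the following known results, in which the sites need not be distinct.

(a) The Lebowitz inequality \cite{Lebowitz} and the tree bound \cite{Aizenman},
\be
0\leq-U_4(x_1,x_2,x_3,x_4)\leq2\sum_z\prod_{i=1}^4G(x_i-z)\,.
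\ee

(b) The inequality $U_6\geq0$ \cite{Shlosman}, and the theorem of Camia, Jiang, and Newman \cite{CJN} that $U_4$ is non-increasing in the coupling of each bond.

(c) The infrared bound \cite{FSS}, which states that the Fourier transform of $G$ satisfies $0\leq\hat G(k)\leq[2\beta\sum_j(1-\cos k_j)]^{-1}$.

(d) The differential inequalities of Aizenman \cite{Aizenman} and of Aizenman and Graham \cite{AG}, which near $\beta_c$ give
\be
c\,\frac{\chi^2-c'B\chi}{B}\leq\chi'\leq2d\chi^2\,,\qquad\chi\geq\frac1{2d\tau}\,.
\label{AG}
\ee
For $d=4$, it is also shown in \cite{AG} that $\chi\leq c|\ln\tau|/\tau$.

(e) The theorem of Panis \cite{Panis} that $\chi\sim A/\tau$ for $d\geq5$, with $A=A(d)>0$.

The diagrams $B$ and $\Delta$ are the averages of $\hat G^2$ and $\hat G^3$ over $[-\pi,\pi]^d$. From (c), we have $\hat G\leq\min(\chi,c/|k|^2)$. Splitting the integrals at $|k|=\chi^{-1/2}$, we get
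\be
\begin{array}{lll}
d=3: & B\leq c\chi^{1/2}\,,&\\
d=4: & B\leq c\ln\chi\,,\quad&\Delta\leq c\chi\,,\\
d\geq5:\quad & B\leq c\,,&\Delta\leq c\chi^{1/2}\,.
\end{array}
\label{diagrams}
\ee
The Griffiths inequalities give $G(x+y)\geq G(x)G(y)$, and $G\geq\tanh\beta$ for nearest neighbors. Hence, the two ends of a bond can be identified in any diagram at the cost of a constant factor. Furthermore,
\be
\av{\sigma_1\sigma_2;\sigma_3\sigma_4}=U_4+G_{13}G_{24}+G_{14}G_{23}\,,
\label{cov}
\ee
where $G_{ij}=G(x_i-x_j)$, so that (a) yields Sokal's bound $C\leq cB$ \cite{Sokal}. Since $B/\chi\to0$ by Eq.~(\ref{diagrams}), we arrive at
\be
c\leq C\leq c'B\,,\qquad c\,\frac\chi B\leq u'\leq2d\chi\,.
\label{Cu}
\ee
In particular, $u'\to\infty$.

We now estimate the next order of derivatives. Let $\kappa(P,\ell,\ell')$ be the third cumulant of $\sigma_P$, $\sigma_\ell$, and $\sigma_{\ell'}$, where $\sigma_P$ is the product of the spins at any pair $P$ of sites. Then,
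\be
C'=d\sum_{\ell,\ell'}\kappa(\ell_0,\ell,\ell')\,,\qquad\chi''=\sum_x\sum_{\ell,\ell'}\kappa(\{0,x\},\ell,\ell')\,.
\label{third}
\ee
The expansion in cumulants of single spins has the form $\kappa=U_6+\sum U_4G+\sum GGG$. It contains twelve terms $U_4G$ and eight terms $GGG$, and every factor $G$ joins two different pairs. On the other hand, $\kappa$ is the derivative of Eq.~(\ref{cov}) with respect to the coupling of $\ell'$. By (b), the derivative of $U_4$ is non-positive. By (a) and Eq.~(\ref{cov}), the derivative of the other two terms is at most $\sum GGG$. Using also $U_6\geq0$, we obtain
\be
-\sum|U_4|\,G\leq\kappa\leq\sum GGG\,.
\label{sandwich}
\ee

Suppose that three bonds are located at $y_1$, $y_2$, and $y_3$. Each term on the right-hand side is bounded by $cG(y_1-y_2)G(y_2-y_3)G(y_3-y_1)$. Up to a permutation of the bonds, each term $|U_4|G$ is bounded by
\be
c\,G(y_2-y_3)\sum_zG(y_1-z)^2\,G(y_2-z)\,G(y_3-z)\,.
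\ee
Summing over two of the three positions, we get $c\Delta$ and $cB\Delta$, respectively. In the case $P=\{0,x\}$, the same tree bound gives $c\chi^2\Delta$ if the factor $G$ joins $\ell$ with $\ell'$, and $c\chi^3B$ if it joins $P$ with a bond. Therefore,
\be
|C'|\leq cB\Delta\,,\qquad\chi''\geq-c\chi^3B\,.
\label{thirdbounds}
\ee
Notice that (a), (b), and Eq.~(\ref{sandwich}) hold in finite boxes with free boundary conditions. The two-point functions of a box increase with its size and with $\beta$. Hence, all the above sums are dominated by convergent diagrams, uniformly in the box and in $\beta\leq\beta_1<\beta_c$. This justifies the termwise differentiation in Eq.~(\ref{third}).

For $d\geq5$, these bounds become $|C'|\leq c\tau^{-1/2}$ and $\chi''\geq-c\tau^{-3}$. The first one shows that $C$ has a finite limit $C_c>0$. The second one, together with Taylor's formula, gives for $0<\epsilon<1/2$
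\be
\chi(\beta\pm\epsilon\tau)-\chi(\beta)\geq\pm\epsilon\tau\chi'(\beta)-c\,\epsilon^2/\tau\,.
\ee
According to (e), all the limit points of $\tau^2\chi'$ then lie between $A/(1+\epsilon)-c\epsilon$ and $A/(1-\epsilon)+c\epsilon$. Letting $\epsilon\to0$, we find
\be
u'\sim\frac1\tau\,,\qquad C\to C_c\,,\qquad v'=O(\tau^{-1/2})\qquad(d\geq5)\,.
\label{u5}
\ee

\section{Review of geometrothermodynamics}
\label{sec:gtd}

In GTD, a potential $\Phi$, its variables $E^a$, and their duals $I_a$ are the coordinates of a phase space with contact form $\Theta=d\Phi-I_adE^a$. The equilibrium space is the submanifold $\Phi=\Phi(E^a)$, $I_a=\Phi_{,a}$, on which $\Theta$ vanishes \cite{Quevedo}. The phase space carries three families of Legendre invariant metrics. For two degrees of freedom, they induce the line elements \cite{QQSbh,QQS}
\bea
g^I&=&\Sigma\left[\Phi_{,11}(dE^1)^2+2\Phi_{,12}\,dE^1dE^2+\Phi_{,22}(dE^2)^2\right],\\
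g^{II}&=&\Sigma\left[-\Phi_{,11}(dE^1)^2+\Phi_{,22}(dE^2)^2\right],\\
g^{III}&=&\xi_1E^1\Phi_{,1}\,dE^1d\Phi_{,1}+\xi_2E^2\Phi_{,2}\,dE^2d\Phi_{,2}\,,
\eea
where $\Sigma=\xi_1E^1\Phi_{,1}+\xi_2E^2\Phi_{,2}$, and $\xi_a$ are the quasi-homogeneity coefficients.

We take $\Phi=\psi$, $E^1=\beta$, and $E^2=h$. Since $\psi$ is the total Legendre transform of the entropy, this is the entropy representation. If the coupling is restored, $\psi$ depends on $\beta J$ and $h$, and it is invariant under $\beta\to\lambda\beta$, $J\to J/\lambda$. This leads to $(\xi_1,\xi_2)=(1,0)$. Rescaling the magnetic moment as well would give $h$ an arbitrary weight. We therefore allow $\xi_1=1$ and any constant $\xi_2=\xi\geq0$, so that
\be
\Sigma=\beta\psi_{,\beta}+\xi h\psi_{,h}\,.
\label{Sigma}
\ee

For $\xi=0$, the third metric is $g^{III}=\frac14\,d(\beta^2)\,d(\psi_{,\beta}^2)$. It is flat wherever it is non-degenerate, whatever the fundamental equation. The same argument explains the result $R^{III}=0$ for the mean-field model of \cite{QQS}, where one coefficient also vanishes. For this reason, we concentrate on $g^I$ and $g^{II}$. In our sign convention, a sphere has positive curvature.

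\section{Geometrothermodynamics of short-range ferromagnets}
\label{sec:gtdmag}

We first locate the possible singularities and compute the curvature at zero field. Then, we insert the estimates of Sec.~\ref{sec:model} for each dimension.

\subsection{GTD away from the phase boundary}

The determinants of the two metrics are
\be
\det g^I=\Sigma^2\left(\psi_{,\beta\beta}\psi_{,hh}-\psi_{,\beta h}^2\right),\qquad\det g^{II}=-\Sigma^2\psi_{,\beta\beta}\psi_{,hh}\,.
\ee
In $\Omega$, we have $\Sigma>0$ by Eq.~(\ref{first}), and the Hessian is positive definite by Eq.~(\ref{convex}). Thus, $g^I$ is Riemannian, $g^{II}$ is Lorentzian, and both have analytic components. We conclude that {\it $R^I$ and $R^{II}$ are analytic throughout $\Omega$, in every dimension}. On the line $h=0$, $\beta>\beta_c$, the metrics are not defined because $\psi$ is not differentiable. It remains to study the Curie point.

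\subsection{GTD at zero field}
\label{sec:zero}

The calculations of this subsection apply to any smooth fundamental equation that is even in $h$ and has $w,C,\chi>0$. The components $g_{11}$ and $g_{22}$ are even in $h$, whereas $g_{12}$ is odd. At $h=0$, the scalar curvature is then $R=2R_{1212}/(g_{11}g_{22})$, with
\be
R_{1212}=g_{12,\beta h}-\frac{g_{11,hh}+g_{22,\beta\beta}}2+\frac{g_{22,\beta}^2}{4g_{22}}+\frac{g_{11,\beta}\,(g_{22,\beta}-2g_{12,h})}{4g_{11}}\,.
\label{riemann}
\ee
It is convenient to define
\be
p=\frac Cw+\frac1\beta\,,\qquad q=\frac Cw-\frac1\beta=\Big(\ln\frac w\beta\Big)'\,.
\ee
From Eq.~(\ref{Sigma}), at $h=0$ we get $\Sigma=\beta w$ and
\be
\frac{\Sigma'}\Sigma=p\,,\qquad\frac{2\Sigma''}\Sigma=(p+q)(p-q+v')\,,\qquad\frac{2C\Sigma_{,hh}}{\chi\Sigma}=(p+q)u'+\frac{4\xi C}\Sigma\,.
\label{dSigma}
\ee

For $g^I$, we have $g_{11}=\Sigma C$, $g_{22}=\Sigma\chi$, and $g_{12,h}=\Sigma\chi'$. For $g^{II}$, we have $g_{11}=-\Sigma C$, $g_{22}=\Sigma\chi$, and $g_{12}=0$. In both cases, the terms with $\psi_{,\beta\beta hh}=\chi''$ cancel in Eq.~(\ref{riemann}), which leads to
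\bea
2C\Sigma R^I&=&(p+u')^2-(p+v')(u'-p)-\frac{2\Sigma''}\Sigma-\frac{2C\Sigma_{,hh}}{\chi\Sigma}\,,\\
-2C\Sigma R^{II}&=&(p+u')(2p+u'+v')-4pu'-\frac{2\Sigma''}\Sigma+\frac{2C\Sigma_{,hh}}{\chi\Sigma}\,.
\eea
Using Eq.~(\ref{dSigma}), we obtain the exact expressions
\be
R^I=\frac X{2C\Sigma}-\frac{2\xi}{\Sigma^2}\,,\qquad R^{II}=-\frac Y{2C\Sigma}-\frac{2\xi}{\Sigma^2}\,,
\label{RR}
\ee
where
\bea
X&=&u'(u'-q)-v'(u'+q)+p^2+q^2\,,\label{X}\\
Y&=&u'(u'+q)+v'(u'-q)+p^2+q^2\,.\label{Y}
\eea
The coefficient $\xi$ enters only through a term that is bounded at the Curie point. If the factor $\Sigma$ is omitted from $g^I$, the same calculation gives the curvature of the Hessian metric,
\be
R^H=\frac{u'(u'-v')}{2C}\,,
\label{RH}
\ee
which is the zero-field form of the standard expression \cite{JM,JJM}.

The derivative of the heat capacity appears in $X$ and $Y$ only through $v'$, and it can be eliminated:
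\be
(u'-q)X+(u'+q)Y=2u'\,(u'^2+p^2+2q^2)\,.
\label{identity}
\ee
Since $|u'-q|+|u'+q|=2\max(|u'|,|q|)$, for $u'\neq0$ this implies
\be
\max(|X|,|Y|)\geq\frac{|u'|\,(u'^2+q^2)}{\max(|u'|,|q|)}\geq u'^2\,.
\ee
Consequently, for any magnet of this class,
\be
{\cal R}\geq W-\frac{2\xi}{\Sigma^2}\,,\qquad W=\frac{u'^2}{2C\Sigma}\,.
\label{key}
\ee

This inequality already forces a singularity. Indeed, as $C=w'$, the Cauchy-Schwarz inequality gives
\be
\int_{\beta_0}^\beta\frac{u'^2}C\,d\beta\geq\frac{[u(\beta)-u(\beta_0)]^2}{w(\beta)-w(\beta_0)}\,.
\label{CS}
\ee
We conclude that {\it if the energy remains finite and the susceptibility diverges at $\beta_c$, then ${\cal R}$ has a non-integrable singularity at $\beta_c$}. The two metrics cannot both miss the transition.

\subsection{GTD of the two-dimensional model}

According to Eqs.~(\ref{C2}) and (\ref{u2}), $p$ and $q$ grow only logarithmically, and $v'/u'\to0$. Then, $X\sim Y\sim u'^2\sim49/(16\tau^2)$, while $2C\Sigma\sim(16\sqrt2\,\beta_c/\pi)\ln(1/\tau)$. From Eq.~(\ref{RR}), we obtain
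\be
R^I\sim-R^{II}\sim\frac{49\pi}{256\sqrt2\,\beta_c}\,\frac1{\tau^2\ln(1/\tau)}\,,\qquad\beta_c=\frac12\ln(1+\sqrt2)\,.
\ee
Similarly, Eq.~(\ref{RH}) gives $R^H\sim49\pi/[256\,\tau^2\ln(1/\tau)]$. This establishes the scaling prediction for $\alpha=0$, including its logarithmic correction and its amplitude.

\subsection{GTD of the three- and four-dimensional models}

From Eq.~(\ref{Cu}), we get $W\geq c\chi^2/B^3$. For $d=3$, Eqs.~(\ref{diagrams}) and (\ref{AG}) then give $W\geq c\chi^{1/2}\geq c\tau^{-1/2}$. By Eq.~(\ref{key}),
\be
{\cal R}\geq c\,\tau^{-1/2}\qquad(d=3)\,.
\label{R3}
\ee
This bound holds at every temperature sufficiently close to, and above, the Curie temperature. On average, the growth is faster. Indeed, Eqs.~(\ref{CS}) and (\ref{AG}) imply $\int_{\beta_0}^\beta{\cal R}\,d\beta\geq c\ln^2\tau$, so that $\limsup\,\tau{\cal R}/|\ln\tau|>0$.

For $d=4$, we have $W\geq c\chi^2/\ln^3\chi$. Moreover, Eqs.~(\ref{diagrams}), (\ref{Cu}), and (\ref{thirdbounds}) give $u'\leq c\chi$, $|q|\leq p\leq c\ln\chi$, and $|v'|\leq c\chi\ln\chi$. Hence, $|X|$ and $|Y|$ are at most $c\chi^2\ln\chi$. With the bounds on $\chi$ stated in (d), it follows that
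\be
\frac c{\tau^2|\ln\tau|^3}\leq{\cal R}\leq\frac{c'|\ln\tau|^3}{\tau^2}\qquad(d=4)\,.
\ee

We now show that each metric is singular by itself. Consider first $g^I$. Suppose that $X\leq\theta u'^2$ on an interval ending at $\beta_c$, where $0<\theta<1$. Near $\beta_c$, we have $u'+q>0$, because $u'\to\infty$ and $q>-1/\beta$. Then, Eq.~(\ref{X}) yields
\be
v'\geq(1-\theta)u'-(2-\theta)\frac{u'q}{u'+q}\geq(1-\theta)u'-\frac{2C}w\,.
\ee
The last term is $2(\ln w)'$, and its integral is bounded. Therefore, $C\geq c\chi^{1-\theta}$. This contradicts $C\leq cB$ and Eq.~(\ref{diagrams}) if $\theta<1/2$ for $d=3$, and if $\theta<1$ for $d=4$.

Next, consider $g^{II}$, and suppose that $Y\leq\theta u'^2$ on such an interval, with $0<\theta<1$. At a point where $u'=q$, Eq.~(\ref{Y}) would give $Y\geq2u'^2$. Hence, $u'-q$ has a fixed sign. This sign is positive, since $u'-q$ is the derivative of $\ln(\beta\chi/w)$, which tends to $+\infty$. Then,
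\be
v'\leq-u'\,\frac{(1-\theta)u'+q}{u'-q}\leq-u'\,\frac{(1-\theta)u'-1/\beta}{u'+1/\beta}\,,
\ee
where we have used that the first fraction increases with $q$. The last fraction tends to $1-\theta$. It follows that $C\to0$, in contradiction with $C\geq c$.

As $W\to\infty$, Eq.~(\ref{RR}) allows us to write these results as
\be
\limsup_{\tau\to0^+}\frac{R^I}W\geq\begin{cases}1/2\,,&d=3\,,\\1\,,&d=4\,,\end{cases}\qquad\quad\limsup_{\tau\to0^+}\frac{-R^{II}}W\geq1\,.
\ee
We conclude that $R^I$ is unbounded from above and $R^{II}$ is unbounded from below at the Curie point. The Hessian curvature is unbounded too. In fact, by Eq.~(\ref{RH}), the assumption $R^H\leq\theta\Sigma W$ gives $v'\geq(1-\theta)u'$, which leads to the same contradiction as for $g^I$.

\subsection{GTD of the model in five or more dimensions}

In this case, Eq.~(\ref{u5}) shows that $p$ and $q$ are bounded and that $v'/u'\to0$. Thus, $X\sim Y\sim\tau^{-2}$, and
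\be
R^I\sim-R^{II}\sim\frac1{2\beta_cw_cC_c\,\tau^2}\,,\qquad R^H\sim\frac1{2C_c\,\tau^2}\,.
\ee
The amplitudes are determined by the energy and the heat capacity at the Curie point, and they depend neither on $\xi$ nor on the amplitude of the susceptibility. This completes the proof of Eq.~(\ref{main}).

\subsection{GTD of the model of non-interacting spins}

In \cite{QQS}, the potential chosen for this model is the magnetization $M=N\tanh(H/T)$. The metric $g^{II}$ then degenerates where $M_{,TT}=0$, that is, on the curve $MH=NT$, which was interpreted as a second-order transition. However, the free energy
\be
F=-NT\ln\left[2\cosh(H/T)\right]
\ee
is analytic for all $T>0$, so that there is no transition of any order in Ehrenfest's sense. The function $M=-F_{,H}$ is an equation of state and not a Legendre transform of $F$. Hence, Legendre invariance does not allow us to exchange one for the other. With $\Phi=F$, $H\neq0$, and positive coefficients $\xi_a$, we have
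\be
F_{,HH}=-\frac N{T\cosh^2(H/T)}<0\,,\qquad F_{,TT}=\frac{H^2}{T^2}F_{,HH}<0\,,
\ee
and $\Sigma=-\xi_HHM-\xi_TTS<0$, where $S>0$ is the entropy. Therefore, $g^{II}$ and its curvature are analytic on the curve $MH=NT$.

The same inflection occurs in the interacting model. For $H>0$, the magnetization per site $m$ satisfies
\be
\tanh(H/T)\leq m\leq\tanh[(2d+H)/T]\,.
\ee
The lower bound follows from the Griffiths inequalities, and the upper bound from the identity $m=\av{\tanh(\beta S_x+h)}$. Thus, $m\to1$ with $(1-m)/T\to0$ as $T\to0$, and $m\to0$ as $T\to\infty$. If $m$ were convex in $T$, its zero initial slope would make it non-decreasing. If it were concave, being positive on a half-line, it would again be non-decreasing. Both cases are impossible. We conclude that $m_{,TT}$ vanishes at some temperature for every $H>0$ and every $d$. All these points belong to $\Omega$, so that the condition $m_{,TT}=0$ does not indicate a phase transition.

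\section{Conclusions}
\label{sec:con}

In this work, we have tested the basic conjecture of GTD on the Ising ferromagnet with short-range interactions. In every dimension $d\geq2$, the scalars $R^I$ and $R^{II}$ are analytic wherever the Massieu potential is analytic. They are undefined on the line of first-order transitions and unbounded at the Curie point. In this sense, the singularities of the equilibrium space coincide with the phase transitions. The additional singularity found in \cite{QQS} for non-interacting spins comes from using the magnetization in place of a thermodynamic potential.

In the cases $d=2$ and $d\geq5$, we obtained the exact leading behavior of both scalars, as well as that of the Hessian curvature, and we found that $R^I/R^{II}\to-1$. In the cases $d=3$ and $d=4$, the essential tool was the identity (\ref{identity}). It shows that the two metrics are complementary, since the derivative of the heat capacity can reduce the curvature of one of them only if the other one remains large.

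Our results have some limitations. We have approached the Curie point only along the paramagnetic axis, and we have treated $g^{III}$ only for $\xi=0$. For $d=3,4$, we proved that ${\cal R}$ tends to infinity, but for each separate scalar we proved divergence only along a sequence of temperatures. Furthermore, the exponent in Eq.~(\ref{R3}) is a lower bound and is smaller than the value $2-\alpha$ expected from scaling. According to Eqs.~(\ref{RR})--(\ref{Y}), closing this gap requires sharp estimates for $C$ and for the logarithmic derivatives of $\chi$ and $C$ in three dimensions. This problem remains open.

\end{document}
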